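\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sph}{{\mathbb S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The critical bilinear Bochner--Riesz mean]{An elementary proof of the weak-type $(1,1;\frac12)$ estimate for the critical bilinear Bochner--Riesz mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choudhary and Shrivastava recently showed that the bilinear Bochner--Riesz mean of order $n-\frac12$ maps $L^1(\R^n)\times L^1(\R^n)$ to $L^{\frac12,\infty}(\R^n)$ for all $n\geq1$. We give a short proof of their theorem by establishing a stronger fact: the operator obeys an $L^1$ bound outside a level set of the Hardy--Littlewood maximal function. After one variable is frozen, this bound follows from Taylor's formula and an estimate for the area of a slab on a sphere. The proof is the same in every dimension, and it uses neither stationary phase nor orthogonality between scales.
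\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Linear Bochner--Riesz means}
For $n\geq2$ and $\alpha\geq0$, let $B^\alpha$ be the Fourier multiplier operator on $\R^n$ with symbol $(1-|\xi|^2)_+^\alpha$. Its kernel is integrable exactly when $\alpha>\frac{n-1}2$. Christ \cite{Chr88} proved that $B^{\frac{n-1}2}$ is still of weak type $(1,1)$. His proof develops an idea of Fefferman \cite{Fef70}: the bad part of a Calder\'on--Zygmund decomposition is estimated in $L^2$, where the oscillation of the kernel can be used. Weighted and sparse versions of this theorem are due to Vargas \cite{Var96} and to Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO17}, respectively.

\subsection{Bilinear Bochner--Riesz means}
From now on $n\geq1$. The bilinear means are
\[\mathcal B^\alpha(f,g)(x)=\iint_{\R^{2n}}(1-|\xi|^2-|\eta|^2)_+^\alpha\,\widehat f(\xi)\widehat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta,\]
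where $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. Their Lebesgue space bounds were studied by Bernicot, Grafakos, Song and Yan \cite{BGSY15} and by Jeong, Lee and Vargas \cite{JLV18}, among others. The critical index is $\alpha=n-\frac12$, and weighted bounds at this index were obtained by Jotsaroop, Shrivastava and Shuin \cite{JSS21}.

We write $\mathcal B=\mathcal B^{n-\frac12}$. Then
\begin{equation}\label{eq:B}
\mathcal B(f,g)(x)=\iint_{\R^{2n}}K(x-y,x-z)f(y)g(z)\,dy\,dz,
\end{equation}
where $K(X)$ is a constant multiple of $|X|^{\frac12-2n}J_{2n-\frac12}(2\pi|X|)$ for $X\in\R^{2n}$. The function $K$ is radial, continuous and bounded, so \eqref{eq:B} converges absolutely for all $f,g\in L^1(\R^n)$ and all $x$. The only other property of $K$ that we need is the classical expansion
\begin{equation}\label{eq:K}
K(X)=|X|^{-2n}\Big(\sum_\pm c_\pm e^{\pm2\pi i|X|}+O(|X|^{-1})\Big),\qquad|X|\geq1,
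\end{equation}
with constants $c_\pm$ depending on $n$. For these facts see \cite[Appendix B]{Gra14}.

\subsection{Endpoint estimates for bilinear operators}
Bilinear Calder\'on--Zygmund operators map $L^1\times L^1$ to $L^{\frac12,\infty}$, by a theorem of Grafakos and Torres \cite{GT02}. The kernel $K$ has the size required by that theorem but not the smoothness. Smoothness cannot simply be omitted, since Honz\'ik \cite{Hon26} has disproved the endpoint bound for homogeneous kernels with bounded, mean-zero angular part. Moreover, the bound is false for the maximal operator associated with $\mathcal B$ \cite{CS22}, and $\mathcal B$ itself does not map $L^1\times L^1$ to $L^{\frac12}$ \cite[Proposition 4.2]{BGSY15}.

The weak-type question for $\mathcal B$ was settled by Choudhary and Shrivastava \cite{CS26} through a bilinear version of Christ's method. They decompose both inputs and treat the terms containing a good function by an $L^1\times L^\infty\to L^1$ bound from \cite{BGSY15}. The remaining term is cut into a part near the diagonal $y=z$ and a part away from it. For the latter they estimate the correlations of all pairs of dyadic pieces of $K$, by stationary phase if $n\geq2$ and by van der Corput's lemma if $n=1$.

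\subsection{Main result}
Our aim is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CS26}}]\label{thm:main}
For every $n\geq1$ and all $f,g\in L^1(\R^n)$,
\[\|\mathcal B(f,g)\|_{L^{\frac12,\infty}}=\sup_{\lambda>0}\lambda\,\big|\{|\mathcal B(f,g)|>\lambda\}\big|^2\leq C_n\|f\|_1\|g\|_1.\]
\end{theorem}

We deduce it from the following estimate, in which $M$ is the centered Hardy--Littlewood maximal operator over balls.

\begin{theorem}\label{thm:L1}
Let $n\geq1$, $f,g\in L^1(\R^n)$ and $\mu>0$, and put $E=\{M(|f|+|g|)>\mu\}$. Then
\[\int_{\R^n\setminus E}|\mathcal B(f,g)(x)|\,dx\leq C_n\,\mu\,(\|f\|_1+\|g\|_1).\]
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Apart from \eqref{eq:B} and \eqref{eq:K}, the only result we quote is the maximal inequality $|\{Mh>\mu\}|\leq C_n\mu^{-1}\|h\|_1$; see \cite[Chapter I]{Ste70}. In particular, no earlier bound for $\mathcal B$ is used.
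\item Theorem \ref{thm:L1} has no linear counterpart. If $f$ is a Schwartz function with $\widehat f=1$ on the unit ball, then $B^{\frac{n-1}2}f$ is not integrable outside any bounded set. In the bilinear problem one input can be frozen while the other still produces cancellation. Different scales can then be added by the triangle inequality, which is the main saving over \cite{CS26}.
\item The only oscillatory integral that has to be estimated is $\int_0^Le^{2\pi ias}\,ds$.
\item The proof also applies to the $m$-linear mean at its critical index, for every $m\geq2$; see Remark \ref{rem:multi}.
\end{enumerate}

\subsection{Strategy of the proof}
There are three steps, each with classical antecedents.
\begin{enumerate}
\item Of the two variables $y,z$ in \eqref{eq:B}, we freeze the one that is farther from $\R^n\setminus E$. This leaves a linear operator, acting on a function whose averages at the scale of that distance are $O(\mu)$. The use of the distance function goes back to Marcinkiewicz; see \cite[Chapter I]{Ste70}. Ordering the variables by it corresponds to ordering bad cubes by size, as in \cite{GT02,CS26}. In \cite[Section 4]{CS26}, the part near the diagonal is already bounded in $L^1$ by the mass of the input with the larger cubes. Here the whole operator is bounded in this way.
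\item On a short radial segment, the contribution of each point $y$ to the linear operator is nearly a pure wave, with some frequency $\nu(y)$. Waves of different frequencies are almost orthogonal, by the computation that underlies Wiener's theorem on Fourier transforms of continuous measures. The idea of expanding a square and then using only upper bounds for the local mass of the input comes from \cite{Fef70,Chr88}.
\item The frequencies $\nu(y)$ cannot concentrate, because central projection turns $\nu$ into a linear function on the sphere $\Sph^n$. Sorting contributions by direction is reminiscent of Seeger's treatment of rough singular integrals \cite{See96}.
\end{enumerate}

\subsection*{Organization of the paper}
Section \ref{sec:reduction} derives both theorems from a linear estimate, Proposition \ref{prop:linear}. Section \ref{sec:linear} proves this proposition, given a lemma on the distribution of frequencies, and Section \ref{sec:frequency} proves the lemma. Implicit constants depend only on $n$, and $B(a,r)$ is the open ball with center $a$ and radius $r$.

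\section{Reduction to a linear estimate}\label{sec:reduction}
For $F\in L^1(\R^n)$, set
\[TF(x)=\int_{\R^n}K(x-y,x)F(y)\,dy.\]
Thus $TF$ is $\mathcal B$ applied to $F$ and a unit point mass at the origin. We call $F$ \emph{$r$-spread} if
\begin{equation}\label{eq:spread}
\int_{B(a,r)}|F(y)|\,dy\leq|B(a,r)|\qquad\text{for every }a\in\R^n.
\end{equation}

\begin{proposition}\label{prop:linear}
Let $\rho\geq0$ and $r=\max\{1,\rho\}$. If $F\in L^1(\R^n)$ is $r$-spread, then
\[\int_{|x|\geq\rho}|TF(x)|\,dx\lesssim1.\]
\end{proposition}

We postpone the proof to Section \ref{sec:linear} and first deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:L1}]
The set $E$ is open and has finite measure, so $E^c=\R^n\setminus E$ is closed and nonempty. Let $d(y)=\operatorname{dist}(y,E^c)$. Write $\mathcal B(f,g)=I+II$, where $I$ is the part of \eqref{eq:B} on which $d(y)\leq d(z)$ and $II$ is the part on which $d(z)<d(y)$. By Fubini's theorem and a translation in $y$,
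\[I(x)=\int_{\R^n}g(z)\,Tf_z(x-z)\,dz,\qquad\text{where}\quad f_z(y+{}\!\!\!\phantom{z}\!\!0)=f(y+z)\mathbf 1_{\{d(y+z)\leq d(z)\}}.\]

Fix $z$ and let $r=\max\{1,d(z)\}$. Suppose that a ball $B(a,r)$ contains a point $y$ with $d(y)\leq d(z)$. Then some $p\in E^c$ satisfies $|p-y|\leq r$. Hence $B(a,r)\subset B(p,3r)$, and
\[\int_{B(a,r)}|f|\leq Mf(p)\,|B(p,3r)|\leq3^n\mu\,|B(a,r)|.\]
On all other balls of radius $r$, the function $f\mathbf 1_{\{d\leq d(z)\}}$ vanishes. As $f_z$ is a translate of this function, $(3^n\mu)^{-1}f_z$ is $r$-spread.

Every $x\in E^c$ satisfies $|x-z|\geq d(z)$. So Proposition \ref{prop:linear}, with $\rho=d(z)$, gives
\[\int_{E^c}|I(x)|\,dx\leq\int_{\R^n}|g(z)|\int_{|x-z|\geq d(z)}|Tf_z(x-z)|\,dx\,dz\lesssim\mu\|g\|_1.\]
Since $K(y,z)=K(z,y)$, the same argument with $f$ and $g$ exchanged yields $\int_{E^c}|II|\lesssim\mu\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
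We may assume that $\|f\|_1=\|g\|_1=1$. Given $\lambda>0$, apply Theorem \ref{thm:L1} with $\mu=\lambda^{\frac12}$. The maximal inequality and Chebyshev's inequality give
\[\big|\{|\mathcal B(f,g)|>\lambda\}\big|\leq|E|+\frac1\lambda\int_{E^c}|\mathcal B(f,g)|\lesssim\frac1\mu+\frac\mu\lambda=2\lambda^{-\frac12}.\qedhere\]
\end{proof}

\section{The $L^1$ estimate for the linear operator}\label{sec:linear}
The size of $K$ alone gives $|TF(x)|\lesssim|x|^{-n}$ for $|x|\geq r$, which just fails to be integrable. The next lemma improves this bound on average over short radial segments.

\begin{lemma}\label{lem:segment}
Let $r,L\geq1$, $R\geq rL^3$ and $\omega\in\Sph^{n-1}$. If $F\in L^1(\R^n)$ is $r$-spread, then
\[\frac1L\int_R^{R+L}|TF(t\omega)|\,dt\lesssim R^{-n}L^{-\frac16}.\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
For an integer $j\geq0$, cover $[8^jr,8^{j+1}r]$ by $O(4^jr)$ intervals of length $L=2^j$ whose left endpoints are at least $8^jr=rL^3$. Applying Lemma \ref{lem:segment} on each of them, we find that
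\[\int_{8^jr}^{8^{j+1}r}|TF(t\omega)|\,t^{n-1}\,dt\lesssim(8^jr)^{n-1}\cdot4^jr\cdot2^j\cdot(8^jr)^{-n}2^{-\frac j6}=2^{-\frac j6}.\]
Summing in $j$ and integrating over $\omega\in\Sph^{n-1}$ (with $\Sph^0=\{\pm1\}$), we obtain $\int_{|x|\geq r}|TF|\lesssim1$.

If $\rho<1$, the ball $|x|<1$ remains. In this case $r=1$, so the integral of $|F|$ over any unit cube is $O(1)$. For $|x|<1$ we have $|K(x-y,x)|\lesssim(1+|y|)^{-2n}$, and hence $|TF(x)|\lesssim\sum_{k\in\Z^n}(1+|k|)^{-2n}\lesssim1$.
\end{proof}

To prove Lemma \ref{lem:segment}, fix $R$, $\omega$ and $F$, and put $V=(\omega,\omega)\in\R^{2n}$. For $y\in\R^n$ define
\begin{equation}\label{eq:defs}
X(y)=(R\omega-y,R\omega),\qquad\nu(y)=\frac{V\cdot X(y)}{|X(y)|},\qquad d\tau(y)=\frac{R^n|F(y)|}{|X(y)|^{2n}}\,dy.
\end{equation}
Note that $|X(y)|\geq R$ and $|\nu(y)|\leq\sqrt2$. We will see that the point $y$ contributes to $R^nTF(t\omega)$, for $t$ near $R$, waves of frequencies $\pm\nu(y)$ and of size $d\tau(y)$. The following lemma, proved in Section \ref{sec:frequency}, says that these frequencies do not concentrate.

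\begin{lemma}\label{lem:frequency}
Let $R\geq r>0$ and let $F$ be $r$-spread. Then for all $\xi\in\R$ and $\delta\geq r/R$,
\[\tau\big(\{y:|\nu(y)-\xi|\leq\delta\}\big)\lesssim\delta^{\frac12}.\]
In particular, the choice $\xi=0$, $\delta=2$ gives $\tau(\R^n)\lesssim1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:segment}]
For $0\leq s\leq L$ we have
\[TF((R+s)\omega)=\int_{\R^n}K(X(y)+sV)F(y)\,dy.\]

\medskip
\noindent\textit{\textbf{Linearizing the phase.}}
Fix $y$, and write $X=X(y)$ and $q(s)=|X+sV|$. The second component of $X+sV$ is $(R+s)\omega$, so $q(s)\geq R\geq L^3\geq1$. Also
\[q(0)=|X|,\qquad q'(0)=\nu(y),\qquad|q'|\leq\sqrt2,\qquad0\leq q''=\frac{2-(q')^2}{q}\leq\frac2R.\]
Therefore
\[\big|q(s)-|X|-s\nu(y)\big|\leq\frac{L^2}R\leq\frac1L,\qquad\Big|\frac{|X|}{q(s)}-1\Big|\leq\frac{\sqrt2L}R\leq\frac{\sqrt2}L,\qquad\frac1{q(s)}\leq\frac1L.\]
Inserting these three bounds in \eqref{eq:K} gives, uniformly in $y$ and $s$,
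\[K(X+sV)=|X|^{-2n}\Big(\sum_\pm c_\pm e^{\pm2\pi i|X|}e^{\pm2\pi is\nu(y)}+O(L^{-1})\Big).\]
We multiply by $R^nF(y)$ and integrate in $y$. Since $\tau(\R^n)\lesssim1$, the result is
\begin{equation}\label{eq:waves}
R^nTF((R+s)\omega)=\sum_\pm c_\pm G_\pm(s)+O(L^{-1}),
\end{equation}
where
\[G_\pm(s)=\int_{\R^n}e^{\pm2\pi is\nu(y)}u_\pm(y)\,d\tau(y).\]
Here $u_\pm=e^{\pm2\pi i|X|}F/|F|$ (taken to be $0$ where $F=0$), so $u_\pm$ is independent of $s$ and $|u_\pm|\leq1$.

\medskip
\noindent\textit{\textbf{The mean square.}}
For real $a$ we have $\big|\frac1L\int_0^Le^{2\pi ias}\,ds\big|\leq\min\{1,(L|a|)^{-1}\}$. Expanding $|G_\pm|^2$, we get
\[\frac1L\int_0^L|G_\pm(s)|^2\,ds\leq\iint\min\Big\{1,\frac1{L|\nu(y)-\nu(y')|}\Big\}\,d\tau(y)\,d\tau(y').\]
Let $\delta=L^{-\frac23}$, so that $\delta\geq L^{-3}\geq r/R$. By Lemma \ref{lem:frequency} with $\xi=\nu(y')$, the pairs with $|\nu(y)-\nu(y')|\leq\delta$ contribute $O(\delta^{\frac12})$. The other pairs contribute at most $\tau(\R^n)^2(L\delta)^{-1}$. Both quantities are $O(L^{-\frac13})$. By the Cauchy--Schwarz inequality, $\frac1L\int_0^L|G_\pm|\lesssim L^{-\frac16}$, and the lemma follows from \eqref{eq:waves}.
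\end{proof}

\section{Distribution of the frequencies}\label{sec:frequency}

\begin{proof}[Proof of Lemma \ref{lem:frequency}]
Write $S_\delta=\{y\in\R^n:|\nu(y)-\xi|\leq\delta\}$.

\medskip
\noindent\textit{\textbf{Removing $F$.}}
The map $y\mapsto X(y)$ is an affine isometry into the region $|X|\geq R$. In this region the differential of $X\mapsto X/|X|$ has norm at most $1/R$. Hence, for $y\in B(a,r)$,
\[|X(a)|\leq|X(y)|+r\leq2|X(y)|,\qquad|\nu(a)-\nu(y)|\leq\frac{\sqrt2\,r}R\leq2\delta.\]
In particular, $B(a,r)$ can meet $S_\delta$ only if $a\in S_{3\delta}$. Together with \eqref{eq:spread}, this gives
\[\tau\big(S_\delta\cap B(a,r)\big)\leq4^n\,\frac{R^n}{|X(a)|^{2n}}\,\mathbf 1_{S_{3\delta}}(a)\,|B(0,r)|\qquad\text{for every }a\in\R^n.\]
The integral of the left side with respect to $a$ is $|B(0,r)|\,\tau(S_\delta)$. Thus
\begin{equation}\label{eq:lebesgue}
\tau(S_\delta)\leq4^n\int_{S_{3\delta}}\frac{R^n}{|X(a)|^{2n}}\,da.
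\end{equation}

\medskip
\noindent\textit{\textbf{Central projection.}}
Substitute $a=R(\omega-w)$, so that $X(a)=R(w,\omega)$. The central projection
\[w\longmapsto\theta=\frac{(w,1)}{\sqrt{1+|w|^2}}\]
maps $\R^n$ bijectively onto the open upper hemisphere of $\Sph^n$. In these coordinates, surface measure is $d\sigma(\theta)=(1+|w|^2)^{-\frac{n+1}2}\,dw$. Since $n\geq\frac{n+1}2$, we have
\[\nu(a)=(\omega,1)\cdot\theta,\qquad\frac{R^n\,da}{|X(a)|^{2n}}=\frac{dw}{(1+|w|^2)^n}\leq d\sigma(\theta).\]
The integral in \eqref{eq:lebesgue} is therefore at most the area of the slab
\[\{\theta\in\Sph^n:|(\omega,1)\cdot\theta-\xi|\leq3\delta\}.\]
As $|(\omega,1)|=\sqrt2$, a rotation takes this slab to $\{\theta\in\Sph^n:\theta_1\in J\}$, where $J\subset[-1,1]$ is an interval of length at most $3\sqrt2\,\delta$. Its area is a dimensional constant times
\[\int_J(1-t^2)^{\frac{n-2}2}\,dt\leq\int_J(1-|t|)^{-\frac12}\,dt\lesssim\delta^{\frac12}.\qedhere\]
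\end{proof}

Theorems \ref{thm:main} and \ref{thm:L1} are now fully proved.

\begin{remark}\label{rem:multi}
Let $m\geq2$, and consider the $m$-linear operator with symbol $(1-|\xi_1|^2-\dots-|\xi_m|^2)_+^{(mn-1)/2}$. It maps $L^1(\R^n)\times\dots\times L^1(\R^n)$ to $L^{\frac1m,\infty}(\R^n)$. Indeed, its kernel is radial and bounded on $\R^{mn}$ and satisfies \eqref{eq:K} with $mn$ in place of $2n$. Put $N=(m-1)n$. The proof above needs only the following changes, with constants now depending on $m$ as well.
\begin{enumerate}
\item In Section \ref{sec:reduction}, take $E=\{M(\sum_i|f_i|)>\mu\}$. Split the integral according to the first index $i$ at which $d(y_i)$ is maximal, and freeze $z=y_i$. After division by $C\mu^{m-1}$, the tensor product of the other $m-1$ truncated functions is $r$-spread on $\R^N$.
\item In Section \ref{sec:linear}, let $TF(x)=\int_{\R^N}K(x-y_1,\dots,x-y_{m-1},x)F(y)\,dy$. Take $V=(\omega,\dots,\omega)\in\R^{mn}$ and $X(y)=RV-(y,0)$. Replace the exponent $2n$ by $mn$, and $|V|=\sqrt2$ by $\sqrt m$. The sum over $\Z^n$ becomes a sum over $\Z^N$, which converges because $mn>N$.
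\item In Section \ref{sec:frequency}, project onto $\Sph^N$. Then $\nu=(\omega,\dots,\omega,1)\cdot\theta$, and $(1+|w|^2)^{-\frac{mn}2}\,dw\leq d\sigma(\theta)$ because $mn\geq N+1$.
\end{enumerate}
The $L^1(E^c)$ norm of the operator applied to $f_1,\dots,f_m$ is thus $O(\mu^{m-1}\sum_i\|f_i\|_1)$. Normalizing $\|f_i\|_1=1$ and choosing $\mu=\lambda^{\frac1m}$ gives the weak-type bound.
\end{remark}

\begin{thebibliography}{CCDO17}

\bibitem[BGSY15]{BGSY15} F. Bernicot, L. Grafakos, L. Song and L. Yan, \textit{The bilinear Bochner--Riesz problem}, J. Anal. Math. \textbf{127} (2015), 179--217.

\bibitem[CS22]{CS22} S. S. Choudhary and S. Shrivastava, \textit{On the bilinear Bochner--Riesz problem at critical index}, arXiv:2201.12036 (2022).

\bibitem[CS26]{CS26} S. S. Choudhary and S. Shrivastava, \textit{Weak-type $(1,1;\frac12)$-estimate for the bilinear Bochner--Riesz mean at the critical index}, arXiv:2611.19337 (2026).

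\bibitem[Chr88]{Chr88} M. Christ, \textit{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. (2) \textbf{128} (1988), 19--42.

\bibitem[CCDO17]{CCDO17} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, \textit{A sparse domination principle for rough singular integrals}, Anal. PDE \textbf{10} (2017), 1255--1284.

\bibitem[Fef70]{Fef70} C. Fefferman, \textit{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem[Gra14]{Gra14} L. Grafakos, \textit{Classical Fourier analysis}, 3rd ed., Graduate Texts in Mathematics, vol. 249, Springer, 2014.

\bibitem[GT02]{GT02} L. Grafakos and R. H. Torres, \textit{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem[Hon26]{Hon26} P. Honz\'ik, \textit{Multilinear rough singular integral operators may not be of the weak type at the endpoint}, arXiv:2610.10856 (2026).

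\bibitem[JLV18]{JLV18} E. Jeong, S. Lee and A. Vargas, \textit{Improved bound for the bilinear Bochner--Riesz operator}, Math. Ann. \textbf{372} (2018), 581--609.

\bibitem[JSS21]{JSS21} K. Jotsaroop, S. Shrivastava and K. Shuin, \textit{Weighted estimates for bilinear Bochner--Riesz means at the critical index}, Potential Anal. \textbf{55} (2021); arXiv:2007.09415.

\bibitem[See96]{See96} A. Seeger, \textit{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\bibitem[Ste70]{Ste70} E. M. Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Var96]{Var96} A. M. Vargas, \textit{Weighted weak type $(1,1)$ bounds for rough operators}, J. London Math. Soc. (2) \textbf{54} (1996), 297--310.

\end{thebibliography}

\end{document}
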